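# Strong Equivalence for the Stable Model Semantics of Higher-Order Logic Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the strong equivalence problem for higher-order logic programs under the stable model semantics obtained from Approximation Fixpoint Theory. For programs of every order, and for both two-valued and three-valued stable models, we characterize strong equivalence by closure conditions that involve neither contexts nor fixpoint iterations. We then show that, unlike in first-order function-free programming, the problem is undecidable. It is $\Pi^0_1$-complete already for second-order programs that have the same classical models and pass just one predicate constant as an argument. It becomes decidable when all predicate arguments are variables, and is then co-$k$-NEXPTIME-complete at order $k$. Finally, we show that this notion is incomparable with the strong equivalence of the recently proposed higher-order equilibrium semantics.

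## 1 Introduction

Higher-order logic programs have recently been given a stable model semantics (Bogaerts et al. 2024), based on Approximation Fixpoint Theory (AFT) (Denecker et al. 2004). The resulting language is far more expressive than ordinary answer set programming (Charalambidis et al. 2025). To simplify programs in such a language, one needs to know when a set of rules can be replaced by another inside any larger program. This property is called *strong equivalence*. For classical programs it has a simple model-theoretic characterization (Lifschitz et al. 2001; Turner 2003), and in the absence of function symbols it is decidable (Lin 2002; Eiter et al. 2005).

It has remained open whether these results extend to higher orders. Charalambidis et al. (2026a) observe that even simple transformations require laborious inductive proofs under the fixpoint semantics, and describe a treatment of strong equivalence for it as "a formidable challenge". They instead introduce a different semantics, based on equilibrium logic, and characterize strong equivalence for that semantics in a language without individuals. Their theorem does not answer the original question: as we show in Section 7, neither notion of strong equivalence implies the other.

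In this paper we answer the question for the fixpoint semantics itself. The following results hold for two-valued as well as three-valued stable models.

- Two programs are strongly equivalent if and only if the same chains of interpretations are closed under their rules (Theorem 4.1). Contexts of no higher order than the programs suffice to separate them.
- Strong equivalence is $\Pi^0_1$-complete from order two onwards (Theorem 5.1). Consequently, it has no sound and complete effective proof system.
- If every predicate argument is a variable, strong equivalence is decidable, and co-$k$-NEXPTIME-complete at order $k$ (Theorem 6.1). Allowing either predicate constants or partially applied variables as arguments restores undecidability.

The main idea is to follow the two consequences of treating predicates as partial relations over two-valued objects. First, over a finite universe a program can name every such object, so a context can control higher-order atoms one at a time. This gives the characterization. Second, an application to a partially defined argument is true only if it is true for *all* completions of that argument. A rule whose body contains such an application is therefore satisfied as soon as *some* completion falsifies it. This hidden existential quantifier gives the undecidability.

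Section 2 presents an example and Section 3 recalls the semantics. Sections 4–6 state the results, and Section 7 compares the different notions of equivalence. The proofs are given in the appendices.

## 2 A Motivating Example

In the following program, an individual is covered by a set if it belongs to the set, or if it lies outside the set and is spare. The last rule passes the predicate `ok` as an argument while defining it.

```
covered S X :- S X.
covered S X :- ~(S X), spare X.
ok X :- covered ok X.
```

A natural optimization is to inline the call, replacing the last rule by the following two.

```
ok X :- ok X.
ok X :- ~(ok X), spare X.
```

This is unsound. If a context declares an individual `a` to be spare, the original program has a stable model in which `ok a` holds, whereas the inlined program has no stable model.

On the other hand, adding the rule `ok X :- spare X` to the original program is harmless in every context. Indeed, if `a` is spare, then every set covers `a`. So `covered ok a` holds no matter how `ok` is completed, and the last rule already derives `ok a`. Theorem 4.1 turns this short argument into a proof of strong equivalence.

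## 3 The Language $\mathcal{HOL}$ and Its Stable Model Semantics

In this section we recall the language and semantics of Bogaerts et al. (2024). We represent three-valued relations by pairs of two-valued ones throughout.

**Definition 3.1.** The *predicate types* $\pi$ and the *argument types* $\rho$ are given by
$$\pi ::= o \mid \rho\to\pi, \qquad \rho ::= \iota\mid\pi .$$
The *order* of $\iota$ is $0$. The order of $\rho_1\to\cdots\to\rho_n\to o$ is one more than the largest order of the $\rho_i$, and is $1$ if $n=0$.

**Definition 3.2.** *Terms* are built from typed constants and variables by well-typed applications $(E_1\,E_2)$, where $E_2$ is called an *argument*. A *literal* is $A$ or ${\sim}A$, where $A$ is a term of type $o$ or an equation $E_1\approx E_2$ between terms of type $\iota$. A *rule* has the form
$$p\,R_1\cdots R_n\leftarrow L_1,\dots,L_m,$$
where $p$ is a predicate constant, the $R_i$ are distinct variables, the head has type $o$, and the $L_j$ are literals. A *program* is a finite set of rules.

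A program has *order at most $k$* if its predicate constants have order at most $k$ and its variables have order at most $k-1$. We call a program *flat* if each of its arguments is a variable or an individual constant. Every first-order program is flat.

A *vocabulary* $\Sigma$ is a finite set of constants. Its individual constants form the *universe* $U$, which we require to be non-empty. We make the vocabulary explicit so that two programs can be compared even if they mention different constants. Whenever a program is interpreted over $\Sigma$, we assume that $\Sigma$ contains its constants.

**Definition 3.3.** The *objects* of type $\iota$ are the elements of $U$. The objects of type $\rho_1\to\cdots\to\rho_n\to o$ are the sets of $n$-tuples of objects of types $\rho_1,\dots,\rho_n$. For $n=0$, the two objects are written *false* and *true*. A *ground atom* $p(\bar d)$ consists of a predicate constant and a tuple of objects of its argument types. An *interpretation* $I$ is a set of ground atoms, and $I(p)=\{\bar d\mid p(\bar d)\in I\}$. A *state* assigns to each variable an object of its type.

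We order relations by inclusion and individuals by equality, and write $\le$ for both orders. For a relation $r$ and an object $d$, we put $r(d)=\{\bar e\mid (d,\bar e)\in r\}$. A *three-valued interpretation* is a pair $(I,J)$ of interpretations with $I\subseteq J$.

**Definition 3.4.** Given $(I,J)$ and a state $s$, every term $E$ has a lower value $E^-$ and an upper value $E^+$.

1. For a variable $R$, both values are $s(R)$. For an individual constant $c$, both are $c$.
2. For a predicate constant $p$, we have $p^-=I(p)$ and $p^+=J(p)$.
3. For an application,
$$(E_1\,E_2)^-=\bigcap_{E_2^-\le d\le E_2^+}E_1^-(d),\qquad (E_1\,E_2)^+=\bigcup_{E_2^-\le d\le E_2^+}E_1^+(d).$$

A term $A$ of type $o$ is *certain* if $A^-$ is true, and *possible* if $A^+$ is true. An equation is both certain and possible if its two sides are equal, and neither otherwise. The literal ${\sim}A$ is certain if $A$ is not possible, and possible if $A$ is not certain. A body is certain (possible) if all its literals are.

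**Definition 3.5.** For a program $P$, the set $A_P^-(I,J)$ consists of the atoms $p(s(R_1),\dots,s(R_n))$ for which some rule $p\,R_1\cdots R_n\leftarrow B$ of $P$ has $B$ certain in $(I,J)$ under $s$. The set $A_P^+(I,J)$ is defined in the same way with "possible" in place of "certain".

We write $T_P$ for the two-valued immediate consequence operator, and call $J$ a *model* of $P$ if $T_P(J)\subseteq J$. We use the following result of Bogaerts et al. (2024), which says that the two operators above approximate $T_P$.

**Proposition 3.1.** *For every $I$ we have $A^-_P(I,I)=A^+_P(I,I)=T_P(I)$. If $I_0\subseteq I_1\subseteq J_1\subseteq J_0$, then*
$$A_P^-(I_0,J_0)\subseteq A_P^-(I_1,J_1)\subseteq A_P^+(I_1,J_1)\subseteq A_P^+(I_0,J_0).$$

**Definition 3.6.** The pair $(I,J)$ is a *three-valued stable model* of $P$ if $I$ is the least fixpoint of $A_P^-(\cdot,J)$ among the subsets of $J$, and $J$ is the least fixpoint of $A_P^+(I,\cdot)$ among the supersets of $I$. An interpretation $M$ is a *stable model* if $(M,M)$ is a three-valued stable model.

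## 4 A Characterization of Strong Equivalence

In this section we characterize the following two notions.

**Definition 4.1.** Programs $P$ and $Q$ are *strongly equivalent* if, for every program $K$ and every vocabulary containing the constants of $P$, $Q$ and $K$, the programs $P\cup K$ and $Q\cup K$ have the same stable models. They are *three-valued strongly equivalent* if the same holds for three-valued stable models.

The second notion implies the first. It also guarantees the same well-founded model in every context, since that model is the least precise three-valued stable model.

**Definition 4.2.** A *chain* is a quadruple $(I',I,J',J)$ of interpretations with $I'\subseteq I\subseteq J'\subseteq J$. Its *base* is $(I,J)$, and it is *trivial* if $I'=I$ and $J'=J$. It is an *SE-chain* of $P$ if it satisfies the two *lower conditions*
$$A_P^-(I',J)\subseteq I',\qquad A_P^-(I,J)\subseteq I$$
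and the two *upper conditions*
$$A_P^+(I,J')\subseteq J',\qquad A_P^+(I,J)\subseteq J.$$
A pair $(I,J)$ is an *SE-model* of $P$ if $(I,J,J,J)$ is an SE-chain of $P$.

Thus $(I,J)$, with $I\subseteq J$, is an SE-model exactly when $J$ is a model and $A^-_P(I,J)\subseteq I$. For propositional programs these are the SE-models of Turner (2003). The next two lemmas show that SE-chains can be checked rule by rule and that they determine the stable models.

**Lemma 4.1.** *A chain is an SE-chain of $P\cup K$ if and only if it is an SE-chain of both $P$ and $K$.*

**Lemma 4.2.** *A pair $(I,J)$ is a three-valued stable model of $P$ if and only if the trivial chain with base $(I,J)$ is an SE-chain of $P$, and no other chain with this base is.*

Conversely, a context can single out any given chain. A flat program is *stratified* if it has no recursion through negation.

**Lemma 4.3.** *Let $C=(I',I,J',J)$ be a chain over a vocabulary whose predicate constants have order at most $k$. After adding new predicate constants, there are a set $\Delta$ of atoms of the new predicates and a flat program $K_C$ of order at most $k$ with the following property. The SE-chains of $K_C$ with base $(I\cup\Delta,J\cup\Delta)$ are exactly*
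$$(X\cup\Delta,\ I\cup\Delta,\ Y\cup\Delta,\ J\cup\Delta),\qquad X\in\{I',I\},\quad Y\in\{J',J\}.$$
*If $I=J$, then $K_C$ is stratified.*

**Theorem 4.1.** *Let $P$ and $Q$ be programs of order at most $k$.*

1. *They are strongly equivalent if and only if they have the same SE-models over every vocabulary.*
2. *They are three-valued strongly equivalent if and only if they have the same SE-chains over every vocabulary.*

*In both cases, inequivalent programs are separated by a flat context of order at most $k$. In the first case the context can also be taken to be stratified.*

Predicate constants that occur in neither program do not affect these conditions. Hence only the universe needs to vary. In particular, strong equivalence is decidable for programs whose types do not involve $\iota$.

## 5 Undecidability of Strong Equivalence

For first-order programs, it suffices to test the conditions of Theorem 4.1 over small universes. We now show that no such reduction is possible at order two. All our reductions compare a program with an extension of it by one rule.

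**Lemma 5.1.** *Let $f$ be a constant of type $o$ and let $Q=P\cup\{f\leftarrow B\}$. Call an SE-model $(I,J)$ of $P$ a* witness *if $f\notin I$ and $B$ is certain in $(I,J)$ under some state. Then $P$ and $Q$ are strongly equivalent if and only if there is no witness over any vocabulary. If $P$ contains the rule $f\leftarrow{\sim}f$, the same is true of three-valued strong equivalence.*

The heart of the construction is the following group of rules, in which $u$ and $D$ have type $\iota\to o$.

```
b D X :- D Y, ~(r X Y).
b D X :- z D.
f :- b u X.
```

Suppose that $(I,J)$ is an SE-model with $z(\emptyset)\in I$ and $f\notin I$. By the last rule, for each individual $x$ some completion $d$ of $u$ satisfies $b(d,x)\notin I$. By the first two rules, $d$ is a non-empty set of $r$-successors of $x$. The rules therefore express $\forall x\,\exists y\ r(x,y)$. Since $u$ may be undefined, different individuals can use different completions. Two such relations suffice to describe a grid.

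**Theorem 5.1.** *Strong equivalence and three-valued strong equivalence are $\Pi^0_1$-complete. Hardness holds for programs of order two under either of the following restrictions.*

1. *The only argument that is not a variable is a single constant of type $\iota\to o$, and the two programs have the same models over every vocabulary.*
2. *No predicate constant occurs inside an argument.*

**Corollary 5.1.** *Neither notion has a sound and complete proof system with a recursively enumerable set of theorems. Moreover, no computable function of two inequivalent programs bounds the size of the smallest universe over which they can be separated.*

## 6 A Decidable Fragment

The two parts of Theorem 5.1 use, respectively, a predicate constant and a partially applied variable as arguments. Flat programs exclude both. They can still quantify over relations of every order, as in the following definition.

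```
nonsubset P Q :- P X, ~(Q X).
subset P Q :- ~(nonsubset P Q).
```

The contexts in Definition 4.1 remain unrestricted. The key property of flat programs is that a small universe suffices.

**Lemma 6.1.** *Let $P$ and $Q$ be flat programs of order at most $k$. Suppose that together they have $c$ individual constants, that each rule has at most $m$ variables, and that every type occurring in them, including as a part of another type, has at most $a$ arguments. If their SE-chains differ over some vocabulary, then they differ over one with at most*
$$c+1+m(a+1)^{k-1}$$
*individuals. The same holds for SE-models.*

Let $\exp_0(n)=n$ and $\exp_{j+1}(n)=2^{\exp_j(n)}$. The class $k$-NEXPTIME consists of the problems solvable in nondeterministic time $\exp_k(n^{O(1)})$.

**Theorem 6.1.** *Strong equivalence and three-valued strong equivalence of flat programs are decidable. For every fixed $k\ge1$, both problems are co-$k$-NEXPTIME-complete for flat programs of order at most $k$.*

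For $k=1$ and two-valued stable models, this agrees with the classical bound of Eiter et al. (2005).

## 7 Additional Examples

In this section we use Theorem 4.1 to separate the different notions of strong equivalence.

### 7.1 Fixpoint Semantics and Equilibrium Semantics

The semantics of Charalambidis et al. (2026a) has three truth values, which we write $F<N<T$. Negation sends $F$ to $T$ and the other two values to $F$. Predicates are applied directly to three-valued arguments, and must be monotone for the ordering whose only strict pair is $N\prec T$. A rule is satisfied if the value of its head is at least the minimum value of its body literals. Those authors prove that two programs are strongly equivalent in their sense exactly when they have the same three-valued models of this kind.

Consider first
$$P_1=\{\,t\,R\leftarrow R;\quad t\,R\leftarrow{\sim}R,\,s;\quad p\leftarrow t\,p\,\},\qquad Q_1=P_1\cup\{p\leftarrow s\}.$$
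Take any of the four sets in an SE-chain of $P_1$. If it contains $s$, then it contains $t(\mathit{true})$ and $t(\mathit{false})$, and hence $p$. So $P_1$ and $Q_1$ are three-valued strongly equivalent. However, the assignment $s=T$, $p=N$, $t(F)=t(T)=T$, $t(N)=N$ satisfies $P_1$ and not $Q_1$. The programs are therefore not strongly equivalent under the equilibrium semantics.

Next, let
$$P_2=\{\,a\leftarrow{\sim}(q\,p);\quad b\leftarrow q\,p\,\},\qquad Q_2=P_2\cup\{a\leftarrow{\sim}b\}.$$
In a three-valued model of $P_2$ of the above kind, $b=F$ forces $q\,p=F$ and hence $a=T$. So the programs are strongly equivalent under the equilibrium semantics. But
$$\bigl(\{q(\mathit{false})\},\ \{a,\ p,\ q(\mathit{false})\}\bigr)$$
is an SE-model of $P_2$, because $q\,p$ is possible and not certain in it. It is not an SE-model of $Q_2$. The two notions are thus incomparable.

### 7.2 Two-Valued and Three-Valued Stable Models

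Let $P_3=\{q\leftarrow{\sim}q\}$ and $Q_3=P_3\cup\{p\leftarrow{\sim}q\}$. Every model of $P_3$ contains $q$, so the two programs have the same SE-models and are strongly equivalent. However, $(\emptyset,\{q\})$ is a three-valued stable model of $P_3$ and not of $Q_3$. Three-valued strong equivalence is therefore strictly finer.

## 8 Related and Future Work

Strong equivalence was introduced and characterized by Lifschitz et al. (2001), and SE-models are due to Turner (2003). The separating contexts of Lemma 4.3, which combine facts with mutual implications, follow the construction of Lifschitz et al. Truszczyński (2006) developed the corresponding two-valued theory for abstract approximating operators, and the first part of Theorem 4.1 follows that pattern. What has to be added for a concrete language is that the separating operators are definable by programs. Strong equivalence for propositional three-valued stable models was studied by Cabalar et al. (2007).

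The closest work is that of Charalambidis et al. (2026a), which also relies on defining semantic objects by programs. It concerns a different equivalence relation, as Section 7 shows. Its language has only the base type $o$, so the dependence on the universe studied in Sections 5 and 6 does not arise there.

Lemma 6.1 extends the small-universe arguments of Lin (2002) and Eiter et al. (2005). At higher orders, restricting an interpretation to fewer individuals is no longer enough, because distinct relations can have the same restriction. Our proof instead embeds the whole hierarchy of relations over the small universe into that over the large one. The lower bound in Theorem 6.1 uses the familiar representation of large numbers by higher-order relations, as do Charalambidis et al. (2025, 2026b).

Several questions remain. Undecidability holds when a context may add rules for every predicate, and it would be useful to study contexts that leave a fixed library of higher-order definitions unchanged. It would also be interesting to find sound, necessarily incomplete, proof systems that cover common transformations of non-flat programs.

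## Appendix A: Proofs of Section 4

**Proof of Lemma 4.1.** By Definition 3.5, $A^\pm_{P\cup K}(I,J)=A^\pm_P(I,J)\cup A^\pm_K(I,J)$. Hence each condition of Definition 4.2 holds for $P\cup K$ exactly when it holds for both programs. ∎

**Proof of Lemma 4.2.** By Proposition 3.1, the operators $A_P^-(\cdot,J)$ and $A_P^+(I,\cdot)$ are monotone.

Suppose that $(I,J)$ is a three-valued stable model. Then $A^-_P(I,J)=I$ and $A^+_P(I,J)=J$, so the trivial chain is an SE-chain. Let $(I',I,J',J)$ be any SE-chain. The operator $A^-_P(\cdot,J)$ maps subsets of $I'$ to subsets of $I'$, so it has a fixpoint contained in $I'$. Since $I$ is its least fixpoint, $I'=I$. For $I\subseteq Z\subseteq J'$ we have
$$I=A_P^-(I,J)\subseteq A_P^+(I,Z)\subseteq A_P^+(I,J')\subseteq J'.$$
So $A_P^+(I,\cdot)$ has a fixpoint between $I$ and $J'$, which gives $J'=J$.

Conversely, suppose that the trivial chain is the unique SE-chain with base $(I,J)$. For $Z\subseteq J$ we have
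$$A_P^-(Z,J)\subseteq T_P(J)\subseteq A_P^+(I,J)\subseteq J.$$
Thus $A_P^-(\cdot,J)$ has a least fixpoint $X$ among the subsets of $J$, and $X$ is contained in the pre-fixpoint $I$. Since $(X,I,J,J)$ is an SE-chain, $X=I$.

For $Z\supseteq I$ we now have $I=A_P^-(I,J)\subseteq T_P(I)\subseteq A_P^+(I,Z)$. Thus $A_P^+(I,\cdot)$ has a least fixpoint $Y$ among the supersets of $I$, and $Y$ is contained in the pre-fixpoint $J$. Since $(I,I,Y,J)$ is an SE-chain, $Y=J$. ∎

**Proof of Lemma 4.3.** We first give names to objects. Call a type *relevant* if it is an argument type of a predicate constant of the vocabulary, or an argument type of a relevant type. For each relevant type $\rho$ and each object $d$ of type $\rho$, introduce a constant $\mathit{is}_d:\rho\to o$. For each relevant type $\pi=\rho_1\to\cdots\to\rho_n\to o$ and each tuple $\bar e$ of objects of types $\rho_1,\dots,\rho_n$, introduce a constant $\mathit{has}_{\bar e}:\pi\to o$. Constants introduced for different types are distinct. There are finitely many of them, and all have order at most $k$.

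Let $K_0$ consist of the following rules, where $c$ ranges over individuals and $d$ over relations:
$$
\begin{aligned}
\mathit{is}_c\,R&\leftarrow R\approx c,\\
\mathit{has}_{\bar e}\,R&\leftarrow \mathit{is}_{e_1}R_1,\ \dots,\ \mathit{is}_{e_n}R_n,\ R\,R_1\cdots R_n,\\
\mathit{is}_d\,R&\leftarrow \bigwedge_{\bar e\in d}\mathit{has}_{\bar e}\,R\ \wedge\ \bigwedge_{\bar e\notin d}{\sim}(\mathit{has}_{\bar e}\,R).
\end{aligned}
$$
Let $\Delta$ consist of all atoms $\mathit{is}_d(d)$ and all atoms $\mathit{has}_{\bar e}(d)$ with $\bar e\in d$.

The program $K_0$ is non-recursive, so we can order the new predicates so that each depends only on earlier ones. Suppose that both components of a pair agree with $\Delta$ on all predicates preceding $q$. By inspection of the rules, both $A^-_{K_0}$ and $A^+_{K_0}$ at that pair then agree with $\Delta$ on $q$. It follows by induction along the order that a chain with base $(I\cup\Delta,J\cup\Delta)$ is an SE-chain of $K_0$ exactly when its first component contains $\Delta$. These are the chains
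$$(X\cup\Delta,\ I\cup\Delta,\ Y\cup\Delta,\ J\cup\Delta)\qquad\text{with } X\subseteq I\subseteq Y\subseteq J.\tag{1}$$

For old ground atoms $\alpha=p(\bar d)$ and $\beta=q(\bar e)$, we use the abbreviations
$$
\begin{aligned}
[\alpha\leftarrow{}] &:\quad p\,\bar R\leftarrow \mathit{is}_{\bar d}\,\bar R,\\
[\alpha\leftarrow\beta] &:\quad p\,\bar R\leftarrow \mathit{is}_{\bar d}\,\bar R,\ \mathit{is}_{\bar e}\,\bar S,\ q\,\bar S,\\
[\alpha\leftarrow{\sim}\alpha] &:\quad p\,\bar R\leftarrow \mathit{is}_{\bar d}\,\bar R,\ {\sim}(p\,\bar R).
\end{aligned}
$$
Here $\mathit{is}_{\bar d}\,\bar R$ is the conjunction of the literals $\mathit{is}_{d_i}R_i$, and $\bar R$ and $\bar S$ are disjoint. In chains of the form (1), these rules behave exactly as the indicated propositional rules. Let $K_C$ consist of $K_0$ together with:

1. $[\alpha\leftarrow{}]$ for $\alpha\in I'$;
2. $[\alpha\leftarrow\beta]$ for $\alpha,\beta\in I\setminus I'$;
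3. $[\alpha\leftarrow{\sim}\alpha]$ for $\alpha\in J'\setminus I$;
4. $[\alpha\leftarrow\beta]$ for $\alpha,\beta\in J\setminus J'$.

Consider the lower conditions for a chain (1). The bodies in groups 3 and 4 are never certain, since the atoms concerned lie in $J\setminus I$. Groups 1 and 2 are satisfied by $I$. They are satisfied by $X$ exactly when $X$ contains $I'$ and contains either all or none of $I\setminus I'$. So the lower conditions say that $X\in\{I',I\}$.

For the upper conditions, groups 1 and 2 impose nothing, because their heads lie in $I$. Groups 3 and 4 are satisfied by $J$. They are satisfied by $Y$ exactly when $Y$ contains $J'\setminus I$ and contains either all or none of $J\setminus J'$. So the upper conditions say that $Y\in\{J',J\}$.

The program $K_C$ is flat and has order at most $k$. If $I=J$, then group 3 is empty, so negation occurs only in the non-recursive program $K_0$. ∎

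**Proof of Theorem 4.1.** If $P$ and $Q$ have the same SE-chains, then so do $P\cup K$ and $Q\cup K$, by Lemma 4.1. By Lemma 4.2, they have the same three-valued stable models. Restricting this argument to bases $(M,M)$ shows that equality of SE-models implies strong equivalence.

For the converse, suppose without loss of generality that $(I',I,J',J)$ is an SE-chain of $P$ and not of $Q$. We may discard all predicate constants that occur in neither program, so Lemma 4.3 applies. Neither program mentions the predicates introduced by that lemma, so adding $\Delta$ to a chain does not affect whether it is an SE-chain of $P$ or of $Q$. Notice also that the trivial chain with base $(I,J)$ is an SE-chain of $P$.

*Case 1: the trivial chain is not an SE-chain of $Q$.* Let $C$ be the trivial chain. By Lemmas 4.1–4.3, the pair $(I\cup\Delta,J\cup\Delta)$ is a three-valued stable model of $P\cup K_C$ and not of $Q\cup K_C$.

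*Case 2: the trivial chain is an SE-chain of $Q$.* Both $(I',I,J,J)$ and $(I,I,J',J)$ are SE-chains of $P$, and at least one of them is not an SE-chain of $Q$. Let $C$ be such a chain; it is non-trivial. The program $K_C$ has exactly two SE-chains with base $(I\cup\Delta,J\cup\Delta)$, corresponding to $C$ and to the trivial chain. Both are SE-chains of $P$, and only the trivial one is an SE-chain of $Q$. Hence $(I\cup\Delta,J\cup\Delta)$ is a three-valued stable model of $Q\cup K_C$ and not of $P\cup K_C$.

If the programs differ in an SE-model, we can start from a chain with $I=J$. The separating model is then two-valued and $K_C$ is stratified. ∎

## Appendix B: Proofs of Section 5

**Proof of Lemma 5.1.** A witness is an SE-model of $P$ and not of $Q$. By Theorem 4.1, it refutes both kinds of equivalence.

Suppose that there is no witness. Every SE-chain of $Q$ is an SE-chain of $P$. Let $(I',I,J',J)$ be an SE-chain of $P$. Since $T_P(J)\subseteq A^+_P(I,J)\subseteq J$, both $(I',J)$ and $(I,J)$ are SE-models of $P$. Neither is a witness, so the lower conditions hold for $Q$.

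If $I=J$, the upper conditions coincide with the second lower condition. Thus $P$ and $Q$ have the same SE-models.

Now suppose that $P$ contains $f\leftarrow{\sim}f$. Either $f\in I$, or ${\sim}f$ is possible in $(I,J')$. In both cases $f\in J'\subseteq J$, so the upper conditions hold for $Q$. Thus $P$ and $Q$ have the same SE-chains. ∎

To prove Theorem 5.1 we use periodic tilings. A *tile system* consists of a non-empty finite set $\{t_1,\dots,t_\ell\}$ and two binary relations $H_1,H_2$ on it. A *periodic tiling* is a map $\tau$ from $\mathbb Z_m\times\mathbb Z_m$ to tiles, for some $m\ge1$, such that for all $i,j$,
$$(\tau(i,j),\tau(i+1,j))\in H_1,\qquad(\tau(i,j),\tau(i,j+1))\in H_2 .$$
Deciding whether a tile system has a periodic tiling is $\Sigma^0_1$-complete (Gurevich and Koryakov 1972; see also Börger et al. 1997).

Given a tile system, regard each tile as a unary predicate constant. Let $G$ be the following first-order program, where $i\in\{1,2\}$:
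$$
\begin{aligned}
g&\leftarrow r_i\,X\,Y,\ r_i\,X\,Z,\ {\sim}(Y\approx Z),\\
g&\leftarrow r_1\,X\,Y,\ r_2\,Y\,W,\ r_2\,X\,Z,\ {\sim}(r_1\,Z\,W),\\
g&\leftarrow {\sim}(t_1\,X),\ \dots,\ {\sim}(t_\ell\,X),\\
g&\leftarrow r_i\,X\,Y,\ t\,X,\ t'\,Y\qquad\text{for }(t,t')\notin H_i .
\end{aligned}
$$
Call a model $J$ of $G$ a *grid model* if $g\notin J$ and, for $i=1,2$, every individual has a successor in $J(r_i)$.

**Lemma B.1.** *A tile system has a periodic tiling if and only if $G$ has a grid model over some vocabulary.*

*Proof.* A periodic tiling gives a grid model with one individual for each point of $\mathbb Z_m\times\mathbb Z_m$.

Conversely, in a grid model the first two kinds of rules make $J(r_1)$ and $J(r_2)$ the graphs of commuting functions $h_1,h_2:U\to U$. By the third rule we can choose, for each $x$, a tile $\kappa(x)$ that holds of $x$. Let $m=|U|!$, so that $h_i^{2m}=h_i^m$. Fix $x_0\in U$ and put
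$$\tau(i,j)=\kappa\bigl(h_1^{m+i}h_2^{m+j}(x_0)\bigr)\qquad(i,j\ge0).$$
This map has period $m$ in both coordinates. By the last kind of rule, it respects $H_1$ and $H_2$. ∎

**Proof of Theorem 5.1.** Over a given vocabulary there are finitely many chains, and the conditions of Definition 4.2 are decidable. By Theorem 4.1, both problems therefore lie in $\Pi^0_1$.

*Restriction 1.* Let $P$ consist of $G$ and the following rules, for $i=1,2$:
$$
\begin{aligned}
b_i\,D\,X&\leftarrow D\,Y,\ {\sim}(r_i\,X\,Y), &\qquad f&\leftarrow z\,D,\ D\,Y,\\
b_i\,D\,X&\leftarrow z\,D, & f&\leftarrow{\sim}f,\\
f&\leftarrow b_i\,u\,X .
\end{aligned}
$$
Here $D$ and $u$ have type $\iota\to o$. Let
$$Q=P\cup\{f\leftarrow z\,D,\ {\sim}g\}.$$
The programs have order two, and $u$ is their only non-variable argument. Every model of $P$ contains $f$, so $P$ and $Q$ have the same models. We show that a witness in the sense of Lemma 5.1 exists exactly when there is a grid model.

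Let $(I,J)$ be a witness. Then $f\notin I$, $g\notin J$, and $I(z)$ has a member. By the rule $f\leftarrow z\,D,\ D\,Y$, that member is the empty set. Hence $b_i(\emptyset,x)\in I$ for all $x$.

Fix $i$ and $x$. Since $f\notin I$, the term $b_i\,u\,X$ is not certain when $X$ has the value $x$. By Definition 3.4, there is a set $d$ with $I(u)\subseteq d\subseteq J(u)$ and $b_i(d,x)\notin I$. This set is non-empty; choose $y\in d$. If $r_i(x,y)\notin J$, the first rule for $b_i$ would put $b_i(d,x)$ in $I$. Thus $r_i(x,y)\in J$, and $J$ is a grid model.

Conversely, extend a grid model to an interpretation $J$ by putting $f\in J$ and
$$J(u)=U,\qquad J(z)=\{\emptyset\},\qquad J(b_i)=\{(d,x)\mid d=\emptyset\text{ or }d\not\subseteq J(r_i)(x)\}.$$
Then $J$ is a model of $P$. Obtain $I$ from $J$ by deleting $f$ and all atoms of $u$.

We have $A^-_P(I,J)\subseteq T_P(J)\subseteq J$, and $u$ heads no rule. To see that $(I,J)$ is an SE-model, it therefore suffices to check that no rule for $f$ in $P$ has a certain body. This is immediate for $f\leftarrow{\sim}f$ and for $f\leftarrow z\,D,\ D\,Y$. For $f\leftarrow b_i\,u\,X$ and any $x$, the set $d=J(r_i)(x)$ lies between $I(u)=\emptyset$ and $J(u)=U$, and $b_i(d,x)\notin I$. So this body is not certain either. Finally, the body of the additional rule of $Q$ is certain when $D$ is the empty set. Hence $(I,J)$ is a witness.

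By Lemmas 5.1 and B.1, the programs are equivalent, in either sense, exactly when there is no periodic tiling.

*Restriction 2.* Let $P$ consist of $G$, the rule $f\leftarrow{\sim}f$, and the following rules, for $i=1,2$:
$$
g\leftarrow z\,D,\ D\,Y;\qquad
g\leftarrow w_i\,R,\ z\,(R\,X);\qquad
g\leftarrow w_i\,R,\ R\,X\,Y,\ {\sim}(r_i\,X\,Y).
$$
Here $R$ is a variable of type $\iota\to\iota\to o$. Let
$$Q=P\cup\{f\leftarrow z\,D,\ w_1\,R_1,\ w_2\,R_2,\ {\sim}g\}.$$

If $(I,J)$ is a witness, then $J$ is a model without $g$ in which $z$, $w_1$ and $w_2$ have members. The first displayed rule gives $J(z)=\{\emptyset\}$. By the second, any relation in $J(w_i)$ gives every individual a successor. By the third, such a relation is contained in $J(r_i)$. So $J$ is a grid model.

Conversely, extend a grid model by $f\in J$, $J(z)=\{\emptyset\}$ and $J(w_i)=\{J(r_i)\}$. Then $(J\setminus\{f\},J)$ is a witness. Lemmas 5.1 and B.1 again complete the reduction. ∎

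**Proof of Corollary 5.1.** Inequivalence is recursively enumerable. A proof system of the stated kind would make equivalence recursively enumerable too, and hence decidable. A computable bound on the universe would also give decidability, since programs that are separated over a universe have different SE-models (respectively, SE-chains) over it, by Lemmas 4.1 and 4.2. Both conclusions contradict Theorem 5.1. ∎

## Appendix C: Proofs of Section 6

**Proof of Lemma 6.1.** Let $C$ be an SE-chain of $P$, over a universe $U$, that is not an SE-chain of $Q$. Fix a rule of $Q$ and a state $s$ at which one of the four conditions fails.

*Choosing the small universe.* We build a set $N$ of typed objects. Start with the values under $s$ of the variables of the chosen rule. For $j=k-1,k-2,\dots,1$, process each predicate type $\pi$ of order $j$ as follows. If $N$ contains $t\ge1$ objects of type $\pi$, choose at most $t-1$ tuples such that any two of these objects differ on one of the tuples, and add the components of the tuples to $N$. This number of tuples suffices, since each new tuple can be chosen to split a class of objects not yet distinguished.

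The added objects have order less than $j$, so they do not affect the types already processed. Each value of $j$ multiplies the size of $N$ by at most $a+1$. Finally, add to $N$ the individual constants of the programs and one arbitrary individual. Let $U'$ be the set of individuals in $N$. It is non-empty and satisfies the stated bound.

*Embedding the objects.* By induction on types, we define an injective, type-preserving map $e$ from objects over $U'$ to objects over $U$. Its range will contain $N$, and for every relation $d$ and tuple $\bar x$ over $U'$ it will satisfy
$$\bar x\in d\iff e(\bar x)\in e(d).\tag{2}$$

On individuals, $e$ is the inclusion. Suppose that $e$ has been defined on the argument types of $\pi$. For a relation $r$ of type $\pi$ over $U$, put
$$r{\downarrow}=\{\bar x\mid e(\bar x)\in r\}.$$
Two distinct relations of type $\pi$ in $N$ differ on a tuple whose components lie in $N$, and hence in the range of $e$. So $r\mapsto r{\downarrow}$ is injective on these relations. Define
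$$
e(d)=\begin{cases}
r & \text{if } d=r{\downarrow}\text{ for some } r\in N\text{ of type }\pi,\\
\{e(\bar x)\mid \bar x\in d\} & \text{otherwise.}
\end{cases}
$$
In both cases $e(d){\downarrow}=d$; in the second case this uses injectivity on the argument types. This proves (2) and injectivity at type $\pi$. Each $r\in N$ of type $\pi$ equals $e(r{\downarrow})$, so the range contains $N$.

*Transferring the chain.* For an interpretation $Z$ over $U$, put
$$Z{\downarrow}=\{p(\bar d)\mid p(e(\bar d))\in Z\}.$$
Let $Z_0\subseteq Z_1$, and let $s'$ be a state over $U'$. We claim that a literal of $P$ or $Q$ is certain (possible) in $(Z_0{\downarrow},Z_1{\downarrow})$ under $s'$ exactly when it is certain (possible) in $(Z_0,Z_1)$ under $e\circ s'$.

Since the programs are flat, there are three cases. For an equation, the claim follows from injectivity. For a variable applied to variables and individual constants, it follows from (2). For a predicate constant applied to such arguments, it follows from the definition of $Z{\downarrow}$. Negation preserves the claim. Consequently,
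$$A_P^\pm(Z_0{\downarrow},Z_1{\downarrow})\subseteq A_P^\pm(Z_0,Z_1){\downarrow}.$$
Applying ${\downarrow}$ to the components of $C$ therefore gives an SE-chain of $P$ over $U'$.

On the variables of the chosen rule, $s$ agrees with $e\circ s'$ for some $s'$. By the claim, the same condition fails for that rule in the new chain. So the new chain is not an SE-chain of $Q$. If the last three components of $C$ are equal, they remain equal, which proves the statement for SE-models. ∎

**Proof of Theorem 6.1.** Decidability follows from Theorem 4.1 and Lemma 6.1.

*Upper bound.* Fix $k$, and let $n$ be the size of the input, including its types. By Lemma 6.1, a universe of size $n^{O(1)}$ suffices. By induction on $j\ge1$, any product of at most $n$ of the types involved, each of order less than $j$, has at most $\exp_j(n^{O(1)})$ elements. So there are at most $\exp_k(n^{O(1)})$ ground atoms and instances of rules. To establish inequivalence, guess a chain, with two-valued base if required, and check the four conditions for both programs. This takes time $\exp_k(n^{O(1)})$.

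*Lower bound.* Fix a nondeterministic machine for a problem in $k$-NEXPTIME. We use the standard first-order description of computation tables (Fagin 1974). From an input $w$ it gives, in polynomial time, a number $n\ge1$ in unary and a relational first-order sentence $\psi_w$ containing the symbol $<$. The machine accepts $w$ exactly when $\psi_w$ has a model whose universe is a linear order with $\exp_k(n)$ elements.

By an *axiom* we mean the universal closure of a Boolean combination of flat literals, interpreted classically. We construct polynomially many axioms that are satisfiable exactly when $\psi_w$ has such a model. The first axiom is $X\approx0\lor X\approx1$, which fixes the universe to be $\{0,1\}$.

A *number of level $1$* is an $n$-tuple of individuals. A *number of level $j+1$* is a set of numbers of level $j$. Both are read as binary numerals, so there are $\exp_j(n)$ numbers of level $j$. A variable of level $1$ abbreviates $n$ individual variables. For $j\ge2$, a variable of level $j$ has order $j-1$.

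We say that a formula is *named* by a new predicate constant if the axioms introduced for it force that predicate to have the meaning of the formula, and can be satisfied whatever the earlier symbols mean. A quantifier-free formula $\varphi(\bar R)$ is named by the axiom $q\,\bar R\leftrightarrow\varphi(\bar R)$. In this way we name the order $<_1$, the successor relation $\mathit{succ}_1$, and the endpoint predicates $\mathit{min}_1$ and $\mathit{max}_1$. All four have quantifier-free definitions of polynomial size.

Suppose that these four relations have been named at level $j$. For a quantifier-free $\varphi$ and a variable $x$ of level $j$, the formula $\forall x\,\varphi(x,\bar R)$ is named by $q$ through the following axioms, in which $q'$ is also new:
$$
\begin{aligned}
\mathit{min}_j\,x&\ \to\ \bigl(q'\,x\,\bar R\leftrightarrow\varphi(x,\bar R)\bigr),\\
\mathit{succ}_j\,x\,y&\ \to\ \bigl(q'\,y\,\bar R\leftrightarrow (q'\,x\,\bar R\wedge\varphi(y,\bar R))\bigr),\\
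\mathit{max}_j\,x&\ \to\ \bigl(q\,\bar R\leftrightarrow q'\,x\,\bar R\bigr).
\end{aligned}
$$
Indeed, the first two axioms force $q'\,x\,\bar R$ to say that $\varphi$ holds of all numbers up to $x$. Working from the innermost quantifier outwards, we can thus name any formula whose quantifiers range over level $j$.

For $j<k$, the four relations at level $j+1$ are defined by such formulas:
$$
\begin{aligned}
\mathit{min}_{j+1}\,D&\iff\forall x\ \neg D\,x,\\
\mathit{max}_{j+1}\,D&\iff\forall x\ D\,x,\\
D<_{j+1}E&\iff\exists x\ \theta(x,D,E),\\
\mathit{succ}_{j+1}\,D\,E&\iff\exists x\,\bigl(\theta(x,D,E)\wedge\forall y\,(y<_jx\to (D\,y\wedge\neg E\,y))\bigr),
\end{aligned}
$$
where $\theta(x,D,E)$ is
$$\neg D\,x\wedge E\,x\wedge\forall y\,\bigl(x<_jy\to(D\,y\leftrightarrow E\,y)\bigr).$$

After reaching level $k$, we name $\psi_w$, with its variables ranging over level $k$ and with $<$ read as $<_k$, and we assert its name. The resulting axioms are satisfiable exactly when $w$ is accepted. Their total size is polynomial, their variables have order at most $k-1$, and their predicate constants have order at most $k$. By naming Boolean subformulas as well, we can replace them by clauses at polynomial cost.

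Let $f$ and $g$ be new constants. For each clause $L_1\lor\cdots\lor L_r$, put in $P$ the rule $g\leftarrow\overline{L_1},\dots,\overline{L_r}$, where $\overline{L}$ is the literal complementary to $L$. Add the rule $f\leftarrow{\sim}f$, and let $Q=P\cup\{f\leftarrow{\sim}g\}$. Both programs are flat and have order at most $k$.

If $(I,J)$ is a witness in the sense of Lemma 5.1, then $J$ is a model of $P$ without $g$, so it satisfies all the clauses. Conversely, if an interpretation $I$ containing neither $f$ nor $g$ satisfies the clauses, then $(I,I\cup\{f\})$ is a witness. By Lemma 5.1, the programs are equivalent, in either sense, exactly when $w$ is rejected. ∎
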